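\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\gr}{{\mathfrak r}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\hatt}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\wlim}{w-lim}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
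\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Wave Equations with Arbitrary Damping]{Abstract Wave Equations with Arbitrary Damping and Their Dirac-Type Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the equation $\ddot u + R \dot u + A^*A u = 0$ without any assumption relating the damping $R$ to the closed operator $A$. For every linear relation $R$ from $\dom(A)$ to its dual, the generator $G_{A,R}$ in the energy space is, up to a factor $i$, unitarily equivalent to a Dirac-type operator. For closed $R$, the spectrum of the latter is that of a quadratic pencil away from $0$, and also at $0$ if $A$ is injective. We characterize the dampings that give contraction semigroups, and show that every contraction semigroup on the energy space whose second component is the velocity comes from exactly one of them.

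For accretive operators $R$ with $\dom(R) \supseteq \dom(|A|^s)$ we find the optimal ranges of $s$. The closure of the operator matrix always generates a semigroup if and only if $s \leq 2$. Its nonzero spectrum always agrees with that of the pencil $|A|^2 - izR - z^2$ on $\dom(|A|^2)$ if and only if $s<2$.

For every sectorial damping, commuting with $|A|$ or not, we prove that equipartition of energy is equivalent to weak stability and is decided by the undamped part of $|A|$. This fails for general accretive damping.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns the abstract damped wave equation
\begin{equation}
\ddot u(t) + R \dot u(t) + A^*A u(t) = 0, \quad t \geq 0, \label{1.1}
\end{equation}
where $A$ is a densely defined, closed operator from a Hilbert space $\cH_1$ into a Hilbert space $\cH_2$. Formally, \eqref{1.1} gives rise to a generator, a Dirac-type operator, and a quadratic pencil,
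\begin{equation}
G_{A,R} = \begin{pmatrix} 0 & I \\ -A^*A & -R \end{pmatrix}, \quad
Q_{A,R} = \begin{pmatrix} -iR & A^* \\ A & 0 \end{pmatrix}, \quad
M(z) = |A|^2 - izR - z^2. \label{1.2}
\end{equation}
Gesztesy, Goldstein, Holden, and Teschl \cite{GGHT12} proved that $i\,G_{A,R}$ is unitarily equivalent to the part of $Q_{A,R}$ in $\cH_1 \oplus \ol{\ran(A)}$, provided $R$ is closable and
\begin{equation}
\ker(A) = \{0\}, \quad \dom(R) \supseteq \dom(A). \label{1.3}
\end{equation}
(If $0 \in \sigma(A^*A)$, they also require $\dom(R^*) \supseteq \dom(A)$.) They showed that the spectra of $Q_{A,R}$ and $M(\cdot)$ agree away from $0$, that accretive $R$ give contraction semigroups, and, for $R=0$, they characterized equipartition of energy.

Several larger classes of dampings have been studied. For $A^*A \geq \varepsilon I$ and $R$ form bounded with respect to $A^*A$ we refer to \cite{En94}, \cite[Sect.\ VI.3]{EN00}, \cite{JTTV18}, and the references therein. Staffans and Weiss \cite{SW12} proved generation for Dirac-type matrices whose damping is bounded on a smaller form domain. For $\ddot u + a \dot u - \Delta u + qu = 0$, Gerhat \cite{Ge24}, extending \cite{FST18}, proved generation for all $0 \leq a, q \in L^1_{\rm loc}$, together with the spectral identity for $-iz \notin (-\infty,0]$; see also \cite{AGRS26}. Gerhat and Siegl \cite{GS26} admit complex $a$, in weighted spaces, under conditions on $\nabla \Im(a)$. Each of these results gives a sufficient condition on the damping.

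Our principal result removes \eqref{1.3} and replaces such sufficient conditions by a necessary and sufficient one. We let $R$ be any linear relation from $\dom(A)$ to its dual, and show that
\begin{equation}
R \longmapsto G_{A,R} \label{1.4}
\end{equation}
is a bijection from the $m$-accretive $R$ with domain dense in $\cH_1$ onto the generators of all contraction semigroups on the energy space whose second component is the velocity.

In Section \ref{s2} we define the operators in \eqref{1.2} and prove the unitary equivalence for arbitrary $A$ and $R$. Section \ref{s3} identifies the spectrum with that of a pencil and decides the point $0$. The bijection \eqref{1.4} is established in Section \ref{s4}. There we also extend the spectral identity of \cite{Ge24} to the half-axis excluded in that paper, and treat all complex $a \in L^1_{\rm loc}$ with $\Re(a) \geq 0$. Section \ref{s5} returns to operators $R$ in $\cH_1$ and replaces the second condition in \eqref{1.3} by $\dom(R) \supseteq \dom(|A|^s)$. For accretive $R$, the spectral identity of \cite{GGHT12} persists for $s<2$ and generation persists for $s \leq 2$. Examples show that neither range can be enlarged, even for self-adjoint $R \geq 0$. In Section \ref{s6} we extend the equipartition theorem from $R=0$ to all sectorial dampings. We do not characterize the $R$ for which $G_{A,R}$ generates a semigroup that is not quasi-contractive.

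We close with some notation. Scalar products are linear in the second factor, and $\cB(\cdot,\cdot)$ denotes the space of bounded operators. A (linear) relation is a linear subspace of a direct sum of two Hilbert spaces; its elements are written $[f,r]$, and operators are identified with their graphs. For a closed relation $T$, $z \in \rho(T)$ means that $T-z$ is injective and surjective. Codimensions are algebraic. A relation $T$ in a Hilbert space is accretive if $\Re(f,r) \geq 0$ for all $[f,r] \in T$, and $m$-accretive if, in addition, it has no proper accretive extension. We use the following standard facts (cf.\ \cite[App.\ C]{Ha06}, \cite{Ph59}). If $T$ is accretive and $\mu>0$, then $T$ is $m$-accretive if and only if $T+\mu$ is surjective, and $\ol T$ is $m$-accretive if and only if $T + \mu$ has dense range. An $m$-accretive relation is closed, and it is an operator if and only if it is densely defined.

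%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unitary Equivalence for Arbitrary Damping} \label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we give a meaning to $G_{A,R}$ and $Q_{A,R}$ for every damping. The following is assumed throughout the paper.

\begin{hypothesis} \label{h2.1}
$\cH_1$ and $\cH_2$ are complex separable Hilbert spaces, and $A \colon \dom(A) \subseteq \cH_1 \to \cH_2$ is densely defined and closed.
\end{hypothesis}

Let $\cH = \cH_1 \oplus \cH_2$ and $\Lambda = (I + A^*A)^{1/2}$. We denote by $\cX_t$, $t \in \bbR$, the Hilbert scale with norms $\|\Lambda^t \cdot\|_{\cH_1}$. Thus $\cX_0 = \cH_1$, $\cX_1 = \dom(A)$, and $\cX_{-1}$ is the antidual of $\cX_1$ under the pairing $\langle f, r \rangle$, $f \in \cX_1$, $r \in \cX_{-1}$, that extends $(\cdot,\cdot)_{\cH_1}$. Define $A^\dagger \in \cB(\cH_2, \cX_{-1})$ by
\begin{equation}
\langle f, A^\dagger g \rangle = (Af, g)_{\cH_2}, \quad f \in \cX_1, \; g \in \cH_2.
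\end{equation}
Then $A^\dagger g \in \cH_1$ if and only if $g \in \dom(A^*)$, in which case $A^\dagger g = A^* g$. The Riesz isomorphism of $\cX_1$ onto $\cX_{-1}$ is $L = I + A^\dagger A$. In particular,
\begin{equation}
\cX_{-1} = \cH_1 + A^\dagger \cH_2. \label{2.2}
\end{equation}

A \emph{damping} is a linear subspace $R$ of $\cX_1 \oplus \cX_{-1}$, and $\ol R$ denotes its closure in that space. We call $R$ accretive if $\Re \langle f, r \rangle \geq 0$ for all $[f,r] \in R$, and $m$-accretive if it is maximal with this property. Equivalently, $L^{-1}R$ has the corresponding property in $\cX_1$. Here $L$ may be replaced by the Riesz isomorphism of any equivalent scalar product. An operator $R$ in $\cH_1$ is regarded as a damping by restricting it to $\dom(R) \cap \dom(A)$.

For a damping $R$ we define the relation $Q_{A,R}$ in $\cH$ by
\begin{equation}
Q_{A,R} = \bigg\{ \bigg[ \begin{pmatrix} f \\ g \end{pmatrix}, \begin{pmatrix} -ir + A^\dagger g \\ Af \end{pmatrix} \bigg] \, \bigg| \, [f,r] \in R, \; g \in \cH_2, \; -ir + A^\dagger g \in \cH_1 \bigg\}. \label{2.3}
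\end{equation}
If $R$ is an operator in $\cH_1$, this is the matrix in \eqref{1.2} on $(\dom(A) \cap \dom(R)) \oplus \dom(A^*)$. We also introduce
\begin{align}
S_{\min} &= \big\{ \big[(0,g)^\top, (A^*g, 0)^\top\big] \,\big|\, g \in \dom(A^*) \big\}, \\
S_{\max} &= \big\{ \big[(f,g)^\top, (h, Af)^\top\big] \,\big|\, f \in \dom(A), \; g \in \cH_2, \; h \in \cH_1 \big\},
\end{align}
and the map $\Gamma \colon S_{\max} \to \cX_1 \oplus \cX_{-1}$,
\begin{equation}
\Gamma \big[(f,g)^\top, (h, Af)^\top\big] = \big[f, i(h - A^\dagger g)\big].
\end{equation}

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1}. \\
$(i)$ One has $Q_{A,R} = \Gamma^{-1}(R)$. The map $R \mapsto Q_{A,R}$ is an inclusion preserving bijection from the set of dampings onto the set of relations between $S_{\min}$ and $S_{\max}$, and $\ol{Q_{A,R}} = Q_{A,\ol R}$. \\
$(ii)$ If $[\Psi,\Phi] \in S_{\max}$ and $\Gamma[\Psi,\Phi] = [f,r]$, then
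\begin{equation}
\Re (\Psi, i\Phi)_{\cH} = \Re \langle f, r \rangle. \label{2.7}
\end{equation}
$(iii)$ $Q_{A,R}$ is densely defined if and only if $\dom(R)$ is dense in $\cH_1$.
\end{lemma}
\begin{proof}
Since $A$ is closed, $S_{\max}$ is a Hilbert space. The map $\Gamma$ is bounded, has kernel $S_{\min}$, and is surjective by \eqref{2.2}. Hence it is open, and taking preimages commutes with taking closures. This proves $(i)$. For $\Psi = (f,g)^\top$ one has
\[
(\Psi, i\Phi)_{\cH} = \langle f, r \rangle + i (Af,g)_{\cH_2} + i (g,Af)_{\cH_2},
\]
which gives $(ii)$. Finally, $\dom(Q_{A,R})$ contains $\{0\} \oplus \dom(A^*)$, and its first components fill out $\dom(R)$. This yields $(iii)$.
\end{proof}

Next, let $\cH_A$ be the completion of $\dom(A)/\ker(A)$ in the norm $\|A \cdot\|_{\cH_2}$, and let $J_A \colon \dom(A) \to \cH_A$ be the canonical map. There is a unique unitary operator $\wti A$ from $\cH_A$ onto $\cK_A = \ol{\ran(A)}$ with $\wti A J_A = A$. In the energy space $\cH_A \oplus \cH_1$ we define
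\begin{equation}
G_{A,R} = \bigg\{ \bigg[ \begin{pmatrix} y \\ f \end{pmatrix}, \begin{pmatrix} J_A f \\ - A^\dagger \wti A y - r \end{pmatrix} \bigg] \, \bigg| \, [f,r] \in R, \; y \in \cH_A, \; A^\dagger \wti A y + r \in \cH_1 \bigg\}. \label{2.8}
\end{equation}
Under \eqref{1.3} this is the generator of \cite{GGHT12}. As in that paper, we use the unitary operator
\begin{equation}
U \colon \cH_A \oplus \cH_1 \to \cH_1 \oplus \cK_A, \quad U (y,f)^\top = \big(f, -i \wti A y\big)^\top.
\end{equation}

\begin{theorem} \label{t2.3}
Assume Hypothesis \ref{h2.1} and let $R$ be any damping. With respect to $\cH = (\cH_1 \oplus \cK_A) \oplus \ker(A^*)$ one has
\begin{equation}
Q_{A,R} = \hatt Q_{A,R} \oplus 0, \quad \hatt Q_{A,R} = U \, i \, G_{A,R} U^{-1}. \label{2.10}
\end{equation}
\end{theorem}
\begin{proof}
The decomposition follows from \eqref{2.3}, since $A^\dagger$ vanishes on $\ker(A^*)$ and $\ran(A) \subseteq \cK_A$. Put $g = -i \wti A y$, which runs through $\cK_A$ as $y$ runs through $\cH_A$. Then $-ir + A^\dagger g = -i\big(A^\dagger \wti A y + r\big)$, so the side conditions in \eqref{2.3} and \eqref{2.8} coincide. Moreover, $U(y,f)^\top = (f,g)^\top$ and $i\,U \big(J_A f, -A^\dagger \wti A y - r\big)^\top = (-ir + A^\dagger g, Af)^\top$.
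\end{proof}

\begin{remark} \label{r2.4}
Theorem \ref{t2.3} contains the unitary equivalences in \cite[Sects.\ 2--5]{GGHT12}, where earlier versions are also discussed. Up to the identification $L$ and constant factors, $\Gamma$ is a boundary triple for the nondensely defined symmetric operator $S_{\min}$. Lemma \ref{l2.2} and the results of the next section for $z \neq 0$ follow the usual pattern of extension theory, see Derkach and Malamud \cite{DM95}. What is particular here is that the boundary parameter is the damping itself.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Spectrum and the Quadratic Pencil} \label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we relate $Q_{A,R}$ to the pencil
\begin{equation}
\cM(z) \colon R \to \cX_{-1}, \quad \cM(z)[f,r] = A^\dagger A f - izr - z^2 f, \quad z \in \bbC. \label{3.1}
\end{equation}
If $R$ is closed, $\cM(z)$ is a bounded operator between Hilbert spaces, and $\sigma(\cM(\cdot))$ denotes the set of $z$ for which it is not bijective. If $R$ is single-valued, $\cM(z)$ is just $A^\dagger A - izR - z^2$ on $\dom(R)$ with the graph norm. We write $P_0$ for the orthogonal projection onto $\ker(A)$, extended by continuity to $\cX_{-1}$.

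\begin{theorem} \label{t3.1}
Assume Hypothesis \ref{h2.1} and let $R$ be any damping. \\
$(i)$ For $z \neq 0$,
\begin{align}
\dim\ker(Q_{A,R} - z) &= \dim\ker \cM(z), \\
\codim \ran(Q_{A,R} - z) &= \codim \ran \cM(z),
\end{align}
and one of the two ranges is closed if and only if the other is. \\
$(ii)$ Let $R$ be closed. Then $\sigma(Q_{A,R}) \backslash \{0\} = \sigma(\cM(\cdot)) \backslash \{0\}$. For $0 \neq z \in \rho(Q_{A,R})$, let $N(z) \in \cB(\cX_{-1},\cX_1)$ be the first component of $\cM(z)^{-1}$. Then
\begin{equation}
(Q_{A,R} - z)^{-1} = \begin{pmatrix} z N(z) & N(z) A^\dagger \\ A N(z) & z^{-1}\big(A N(z) A^\dagger - I\big) \end{pmatrix}. \label{3.4}
\end{equation}
$(iii)$ Let $R$ be closed. Then $0 \in \rho(G_{A,R})$ if and only if the map
\begin{equation}
\Theta \colon R \to \ker(A) \oplus \cK_A, \quad \Theta[f,r] = (P_0 r, Af)^\top,
\end{equation}
is bijective. \\
$(iv)$ Let $R$ be closed and $\ker(A) = \{0\}$. Then
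\begin{equation}
\sigma(i\, G_{A,R}) = \sigma\big(\hatt Q_{A,R}\big) = \sigma(\cM(\cdot)). \label{3.6}
\end{equation}
This set omits $0$ if and only if $R \in \cB(\cX_1,\cX_{-1})$ and $A^*A \geq \varepsilon I$ for some $\varepsilon>0$.
\end{theorem}
\begin{proof}
Let $z \neq 0$. By \eqref{2.3}, the pair $\big[(f,g)^\top, (F,H)^\top\big]$ belongs to $Q_{A,R} - z$ if and only if $H = Af - zg$ and $F = -ir + A^\dagger g - zf$ for some $r$ with $[f,r] \in R$. Eliminating $g$, this becomes
\begin{equation}
g = z^{-1}(Af - H), \quad \cM(z)[f,r] = zF + A^\dagger H. \label{3.7}
\end{equation}
The map $\Pi_z (F,H)^\top = zF + A^\dagger H$ is bounded from $\cH$ onto $\cX_{-1}$ by \eqref{2.2}, and \eqref{3.7} shows that
\[
\ran(Q_{A,R} - z) = \Pi_z^{-1} (\ran \cM(z)).
\]
This gives the assertions on the ranges. Also by \eqref{3.7}, $[f,r] \mapsto (f, z^{-1}Af)^\top$ maps $\ker \cM(z)$ onto $\ker(Q_{A,R} - z)$. It is injective, since $\cM(z)[0,r] = -izr$. This proves $(i)$, and $(ii)$ follows from $(i)$ and \eqref{3.7}.

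For $(iii)$, note that surjectivity of either $\hatt Q_{A,R}$ or $\Theta$ forces $\ran(A) = \cK_A$. We may therefore assume that $\ran(A)$ is closed. By the closed range theorem, $A^\dagger$ then maps $\cK_A$ bijectively onto $(I - P_0)\cX_{-1}$. Fix $(F,H)^\top \in \cH_1 \oplus \cK_A$. The substitution $r = i(F - A^\dagger g)$ is a bijection between the solutions of $\big[(f,g)^\top,(F,H)^\top\big] \in \hatt Q_{A,R}$ and those of $\Theta[f,r] = (iP_0F,H)^\top$. This proves $(iii)$.

If $\ker(A) = \{0\}$, then $\Theta[f,r] = Af$ and $\cM(0) = A^\dagger \Theta$, with $A^\dagger$ injective on $\cK_A$. Bijectivity of either $\Theta$ or $\cM(0)$ implies that $A^\dagger \colon \cK_A \to \cX_{-1}$ is bijective, so the two properties are equivalent. Finally, $\Theta$ is bijective if and only if $\ran(A)$ is closed, $\dom(R) = \cX_1$, and $R$ is single-valued. The closed graph theorem completes the proof of $(iv)$.
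\end{proof}

\begin{remark} \label{r3.2}
$(i)$ Formula \eqref{3.4} extends the resolvent formula in \cite[Theorem 5.3]{GGHT12}. Part $(iv)$ shows that $0 \in \sigma(Q_{|A|,R})$ for every $R$ admitted in that theorem, a point left undecided in \cite[Remark 5.4\,$(i)$]{GGHT12}. For nonnegative multiplicative damping, the role of form boundedness at $0$ was found in \cite{AGRS26}, see also \cite{FST18}. \\
$(ii)$ Injectivity of $A$ is needed in \eqref{3.6}. For $A=0$ and $R=I$ one has $G_{A,R} = -I$ but $\cM(0)=0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{All Contraction Semigroups of Wave Type} \label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we first decide which dampings give contraction semigroups, and then which contraction semigroups come from dampings.

\begin{theorem} \label{t4.1}
Assume Hypothesis \ref{h2.1}, let $R$ be any damping, and let $\omega \geq 0$. Then $G_{A,R}$ generates a $C_0$-semigroup with $\|e^{G_{A,R}t}\| \leq e^{\omega t}$, $t \geq 0$, if and only if $R + \omega$ is $m$-accretive and $\dom(R)$ is dense in $\cH_1$.
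\end{theorem}
\begin{proof}
By Theorem \ref{t2.3}, the Lumer--Phillips theorem, and Lemma \ref{l2.2}\,$(iii)$, it suffices to show that $iQ_{A,R} + \omega$ is $m$-accretive if and only if $R + \omega$ is. By \eqref{2.7}, $iQ_{A,R} + \omega$ is accretive if and only if
\[
\Re \langle f, r \rangle + \omega \|f\|^2_{\cH_1} + \omega \|g\|^2_{\cH_2} \geq 0
\]
for all $f,r,g$ as in \eqref{2.3}. For fixed $[f,r] \in R$, the admissible $g$ form a coset of the dense subspace $\dom(A^*)$, so their norms have infimum $0$. Hence $iQ_{A,R} + \omega$ and $R + \omega$ are accretive simultaneously.

Let $\lambda > \omega$. By Theorem \ref{t3.1}\,$(i)$, $iQ_{A,R} + \lambda$ is surjective if and only if $\cM(i\lambda)$ is. Now
\[
\lambda^{-1} \cM(i\lambda)[f,r] = \big(\lambda^{-1} A^\dagger A + \lambda - \omega\big) f + (r + \omega f),
\]
and the operator in the first term is the Riesz isomorphism of an equivalent scalar product on $\cX_1$. So, for accretive $R + \omega$, surjectivity of $\cM(i\lambda)$ means that $R+\omega$ is $m$-accretive.
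\end{proof}

The next result says that the energy inequality and the identity ``velocity $= \dot u$'' together force an equation of the form \eqref{1.1}.

\begin{theorem} \label{t4.2}
Assume Hypothesis \ref{h2.1} and let $G$ generate a contraction semigroup in $\cH_A \oplus \cH_1$. Then the following are equivalent. \\
$(i)$ $G = G_{A,R}$ for some damping $R$. \\
$(ii)$ If $(y,f)^\top \in \dom(G)$, then $f \in \dom(A)$ and the first component of $G(y,f)^\top$ is $J_A f$. \\
$(iii)$ If $y \in \dom\big(A^* \wti A\big)$, then $(y,0)^\top \in \dom(G)$ and $G(y,0)^\top = \big(0, -A^* \wti A y\big)^\top$. \\
In this case $R$ is unique and $m$-accretive, and $\dom(R)$ is dense in $\cH_1$.
\end{theorem}
\begin{proof}
Put $Q = U\, i\, G U^{-1} \oplus 0$, so that $iQ$ is $m$-accretive in $\cH$. Then $(ii)$ means $Q \subseteq S_{\max}$, and $(iii)$ means $Q \supseteq S_{\min}$. In particular, $(i)$ implies $(iii)$.

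Assume $(iii)$. The Hermitian form $(\Psi, iQ\Xi)_{\cH} + (iQ\Psi, \Xi)_{\cH}$ on $\dom(Q)$ is nonnegative, and it vanishes for $\Psi = \Xi = (0,g')^\top$, $g' \in \dom(A^*)$. By the Cauchy--Schwarz inequality it vanishes for these $\Xi$ and all $\Psi \in \dom(Q)$. With $\Psi = (f,g)^\top$ and $Q\Psi = (h,k)^\top$ this reads
\[
(f, A^*g')_{\cH_1} = (k, g')_{\cH_2}, \quad g' \in \dom(A^*).
\]
Hence $f \in \dom(A)$ and $k = Af$, which is $(ii)$.

Assume $(ii)$ and put $R = \Gamma(Q)$. By \eqref{2.7}, $R$ is accretive, and hence so is $iQ_{A,R}$. Since $Q \subseteq Q_{A,R}$, maximality gives $Q = Q_{A,R}$, which is $(i)$. The last assertion follows from Lemma \ref{l2.2}\,$(i)$ and Theorem \ref{t4.1}.
\end{proof}

\begin{remark} \label{r4.3}
The solvability of second-order equations with monotone damping is classical, see Lions and Strauss \cite{LS65}. The Cauchy--Schwarz argument above is the one used for dissipative extensions of symmetric operators since Phillips \cite{Ph59}. We have not found the necessity in Theorem \ref{t4.1}, or the classification in Theorem \ref{t4.2}, in the literature.
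\end{remark}

We now specialize to dampings given by forms. No relative bound with respect to $A^*A$ is imposed.

\begin{hypothesis} \label{h4.4}
In addition to Hypothesis \ref{h2.1}, $\gr$ is a sesquilinear form on a subspace $\cV \subseteq \dom(A)$ that is dense in $\cH_1$. For some $\kappa \geq 0$,
\begin{equation}
\Re \gr(f,f) \geq 0, \quad |\Im \gr(f,f)| \leq \kappa \Re \gr(f,f), \quad f \in \cV,
\end{equation}
and $\cV$ is complete in the norm $\big[\|f\|_{\cX_1}^2 + \Re \gr(f,f)\big]^{1/2}$. The associated damping is
\begin{equation}
R = \{ [f,r] \in \cV \oplus \cX_{-1} \,|\, \langle v, r \rangle = \gr(v,f) \text{ for all } v \in \cV \}.
\end{equation}
\end{hypothesis}

Under this hypothesis, $\big[(f,g)^\top, (h,Af)^\top\big] \in Q_{A,R}$ if and only if $f \in \cV$ and
\begin{equation}
(v,h)_{\cH_1} = -i\, \gr(v,f) + (Av,g)_{\cH_2}, \quad v \in \cV. \label{4.3}
\end{equation}
We define $M_{\cV}(z) \in \cB(\cV,\cV^*)$, with $\cV^*$ the antidual of $\cV$, by
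\begin{equation}
M_{\cV}(z) f = (A \,\cdot\,, Af)_{\cH_2} - iz\, \gr(\,\cdot\,,f) - z^2 (\,\cdot\,,f)_{\cH_1}.
\end{equation}

\begin{corollary} \label{c4.5}
Assume Hypothesis \ref{h4.4}. Then $G_{A,R}$ generates a contraction semigroup. For every $z \neq 0$, the operators $Q_{A,R} - z$ and $M_{\cV}(z)$ have kernels of equal dimension and ranges of equal codimension. In particular, they are invertible simultaneously, and Fredholm simultaneously with the same index.
\end{corollary}
\begin{proof}
By the Lax--Milgram lemma, $M_{\cV}(i)$ is bijective. Thus $L+R$ is surjective and $R$ is $m$-accretive. By the proof of Theorem \ref{t4.1}, $iQ_{A,R}$ is $m$-accretive. It is an operator by \eqref{4.3} and the density of $\cV$. This proves the first assertion.

Let $\pi \colon \cX_{-1} \to \cV^*$ be the restriction map, and let $z \neq 0$, $\phi \in \cX_{-1}$, $f \in \cV$. Then $M_{\cV}(z) f = \pi \phi$ if and only if $\cM(z)[f,r] = \phi$ for some $r$ with $[f,r] \in R$. This $r$ is necessarily $(iz)^{-1}(A^\dagger A f - z^2 f - \phi)$. Hence the kernels of $M_{\cV}(z)$ and $\cM(z)$ are isomorphic, and $\pi$ induces an injection
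\[
\cX_{-1}/\ran \cM(z) \to \cV^*/\ran M_{\cV}(z).
\]
In $M_{\cV}(z) + iz M_{\cV}(i)$ the form $\gr$ cancels, so this operator takes values in $\ran(\pi)$. As $M_{\cV}(i)$ is surjective, $\cV^* = \ran M_{\cV}(z) + \ran(\pi)$, and the injection is onto. Now apply Theorem \ref{t3.1}\,$(i)$.
\end{proof}

\begin{remark} \label{r4.6}
The generation statement is essentially that of \cite{SW12} and \cite[Theorem 4.2]{Ge24}. The spectral identity in \cite{FST18}, \cite{Ge24} uses the part of $M_{\cV}(z)$ in $\cH_1$ and is restricted to $-iz \notin (-\infty,0]$. Corollary \ref{c4.5} has no such restriction for $z \neq 0$, and the change of pencil is unavoidable in our setting. Indeed, let $A = A^* \geq I$ be unbounded and let $\gr$ be the form of $A^2 - A$ on $\cV = \dom(A)$. Then $M_{\cV}(-i) = A + I$ does not map $\cX_1$ onto $\cX_{-1}$, so $-i \in \sigma(Q_{A,R})$. Yet its part in $\cH_1$ is boundedly invertible.
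\end{remark}

Theorem \ref{t4.1} also covers dampings that are not sectorial. The truncation arguments in the next example are those of Kato \cite{Ka78} and Brezis and Kato \cite{BK79} for Schr\"odinger operators.

\begin{example} \label{e4.7}
Let $\Omega \subseteq \bbR^d$ be open, $0 \leq q \in L^1_{\rm loc}(\Omega)$, and let $a \in L^1_{\rm loc}(\Omega)$ be complex-valued with $\Re(a) \geq 0$. In $\cH_1 = L^2(\Omega)$ let $Au = (\nabla u, q^{1/2}u)$ on $H_0^1(\Omega) \cap \dom(q^{1/2})$. Let $\cD$ consist of the bounded, compactly supported elements of $\dom(A)$, and put
\[
R = \bigg\{ [u,r] \,\bigg|\, u \in \cX_1 \cap L^\infty(\Omega), \; r \in \cX_{-1}, \; \langle v, r \rangle = \int_\Omega \ol v a u \, dx \text{ for all } v \in \cD \bigg\}.
\]
\emph{Then $\ol{G_{A,R}}$ generates a contraction semigroup.} No regularity of $\Im(a)$ is needed, in contrast to \cite{GS26} (which, on the other hand, allows weights and differential damping).

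To prove this, let $p(w,\rho)$ be the point nearest to $w \in \bbC$ in the closed disk of radius $\rho$ about $0$. This function is $1$-Lipschitz in each variable. Given $[u,r] \in R$, choose $\varphi_k \in C_0^\infty(\Omega)$ converging to $u$ in $H^1(\Omega)$, and put $u_k = p(u,|\varphi_k|) \in \cD$. Then $u_k = \theta_k u$ with $0 \leq \theta_k \leq 1$, the $u_k$ are bounded in $\cX_1$, and $|u_k - u| \leq |\varphi_k - u|$. So $u_k \to u$ weakly in $\cX_1$, and
\[
\Re \langle u, r \rangle = \lim_{k \to \infty} \int_\Omega \theta_k \Re(a) |u|^2 \, dx \geq 0.
\]
Thus $R$ is accretive.

Next, let $h \in L^2(\Omega) \cap L^\infty(\Omega)$, $m = \|h\|_\infty$, $\lambda \geq 1$, and $a_k = a \chi_{\{|a| \leq k\}}$. By the Lax--Milgram lemma, $(A^\dagger A + a_k + \lambda) w_k = \lambda h$ has a solution $w_k \in \cX_1$. Testing with $w_k$ gives $\|w_k\|_2 \leq \|h\|_2$ and $\|Aw_k\|^2 \leq \lambda \|h\|_2^2$. The function $v = w_k - p(w_k,m)$ satisfies $\Re(Av,Aw_k) \geq 0$ and $\ol v w_k = (|w_k| - m)_+ |w_k|$. Testing with $v$ therefore gives $\int_\Omega (|w_k| - m)_+^2 \, dx \leq 0$, that is, $|w_k| \leq m$. A subsequence converges weakly in $\cX_1$ and a.e.\ to some $w^{(\lambda)}$ obeying the same bounds. By dominated convergence,
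\[
\big[w^{(\lambda)}, \lambda h - (A^\dagger A + \lambda) w^{(\lambda)}\big] \in R.
\]
Taking $\lambda = 1$ shows that $L + R$ has dense range, so $\ol R$ is $m$-accretive. For $v \in \cD$ we also obtain $\big(v, w^{(\lambda)} - h\big)_{\cH_1} = O(\lambda^{-1/2})$. Hence $w^{(\lambda)} \to h$ weakly in $\cH_1$ as $\lambda \to \infty$, and $\dom(R)$ is dense in $\cH_1$. Lemma \ref{l2.2}\,$(i)$ and Theorem \ref{t4.1} now apply.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Damping Operators in $\cH_1$. The Optimal Exponents} \label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $R$ is an operator in $\cH_1$, so that $Q_{A,R}$ is the matrix in \eqref{1.2} on its natural domain. We determine how far the condition $\dom(R) \supseteq \dom(A)$ can be relaxed while keeping the pencil of \cite{GGHT12},
\begin{equation}
M(z) = |A|^2 - izR - z^2, \quad \dom(M(z)) = \dom\big(|A|^2\big),
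\end{equation}
as an operator in $\cH_1$. Its spectrum $\sigma(M(\cdot))$ is the set of $z$ for which $M(z)$ has no inverse in $\cB(\cH_1)$.

\begin{hypothesis} \label{h5.1}
In addition to Hypothesis \ref{h2.1}, $R$ is a closable operator in $\cH_1$ with $\dom(R) \supseteq \dom(|A|^s)$ for some $s \geq 1$, and one of the following holds: \\
$(a)$ $R$ is accretive; \quad $(b)$ $\dom(R^*) \supseteq \dom(|A|^s)$; \quad $(c)$ $s=1$.
\end{hypothesis}

By the closed graph theorem, $R \in \cB(\cX_s,\cX_0)$. The next lemma shows that, for $s<2$, accretivity can take the place of a condition on $R^*$.

\begin{lemma} \label{l5.2}
Assume Hypothesis \ref{h5.1} with $s<2$. Then the damping $\ol R$ is an everywhere defined operator on $\cX_1$, and $\ol R \in \cB(\cX_t,\cX_{t-s})$ for $1 \leq t \leq s$.
\end{lemma}
\begin{proof}
There is nothing to prove if $s=1$, so let $1 \leq t < s$. Let $P_j$ be the spectral projection of $\Lambda$ for $[2^j,2^{j+1})$, $j \geq 0$, and put $R_{jk} = P_j R P_k$. Then $\|R_{jk}\| \leq C 2^{sk}$. We claim that
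\begin{equation}
\|R_{jk}\| \leq C 2^{s(j+k)/2}, \quad j<k. \label{5.2}
\end{equation}
In case $(b)$ one even has $\|R_{jk}\| = \|P_k R^* P_j\| \leq C 2^{sj}$. In case $(a)$, the Cauchy--Schwarz inequality for the nonnegative form $(f,Rg)_{\cH_1} + (Rf,g)_{\cH_1}$ gives
\[
\|R_{jk} + R_{kj}^*\| \leq 2 \|R_{jj}\|^{1/2} \|R_{kk}\|^{1/2} \leq C 2^{s(j+k)/2},
\]
and \eqref{5.2} follows from $\|R_{kj}\| \leq C 2^{sj}$. Consequently,
\[
2^{(t-s)j} \|R_{jk}\| 2^{-tk} \leq C \begin{cases} 2^{-(s-t)(j-k)}, & j \geq k, \\ 2^{-(t-s/2)(k-j)}, & j<k. \end{cases}
\]
Since $s/2 < t < s$, Young's inequality shows that $R|_{\cX_s}$ extends to a bounded operator from $\cX_t$ to $\cX_{t-s}$.

Let $R_1 \in \cB(\cX_1,\cX_{-1})$ be the extension obtained for $t=1$. Then $R_1 \subseteq \ol R$. In case $(a)$, $R_1$ is $m$-accretive and $\ol R$ is accretive, so they are equal. In case $(b)$, $\langle v, r \rangle = (R^*v,f)_{\cH_1}$ for all $[f,r] \in \ol R$ and $v \in \cX_s$. So $\ol R$ is single-valued, and again $\ol R = R_1$.
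\end{proof}

\begin{theorem} \label{t5.3}
Assume Hypothesis \ref{h5.1}. \\
$(i)$ If $s \leq 2$ and $R$ is accretive, then $\ol{G_{A,R}}$ and $-i\,\ol{Q_{A,R}}$ generate contraction semigroups. \\
$(ii)$ If $s<2$, then $Q_{A,R}$ is closable and
\begin{equation}
\sigma\big(\ol{Q_{A,R}}\big) \backslash \{0\} = \sigma(M(\cdot)) \backslash \{0\}. \label{5.3}
\end{equation}
If, in addition, $\ker(A) = \{0\}$, then $\sigma\big(i\,\ol{G_{A,R}}\big) = \sigma(M(\cdot))$. \\
$(iii)$ Both ranges are optimal, even if $A \geq I$ and $R \geq 0$ are self-adjoint. For $s=2$, \eqref{5.3} can fail. For every $s>2$, $\ol{G_{A,R}}$ need not generate any $C_0$-semigroup.
\end{theorem}
\begin{proof}
$(i)$ Since $R \in \cB(\cX_2,\cX_0)$, a Neumann series shows that $\mu L + R$ maps $\cX_2$ onto $\cX_0$ for large $\mu>0$. As $\cX_0$ is dense in $\cX_{-1}$, the damping $\ol R$ is $m$-accretive. Apply Lemma \ref{l2.2}\,$(i)$ and Theorem \ref{t4.1}.

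$(ii)$ By Lemmas \ref{l2.2} and \ref{l5.2}, $\ol{Q_{A,R}} = Q_{A,\ol R}$ is an operator. Fix $z \in \bbC$ and put $B = L^{-1}\big(iz \ol R + 1 + z^2\big)$. The pencil \eqref{3.1} of $\ol R$ is $L(I-B) \colon \cX_1 \to \cX_{-1}$, while $M(z) = L(I-B)|_{\cX_2}$. By Lemma \ref{l5.2}, $B$ maps $\cX_t$ into $\cX_{\min\{t+2-s,\,2\}}$ for $1 \leq t \leq 2$. Hence $B^n \cX_1 \subseteq \cX_2$ for some $n$. From
\[
f = B^n f + (I + B + \dots + B^{n-1})(I-B) f, \quad f \in \cX_1,
\]
we see that $(I-B)f \in \cX_2$ implies $f \in \cX_2$, and that $\cX_1 = \cX_2 + (I-B)\cX_1$. So $I-B$ is bijective on $\cX_1$ if and only if it is bijective on $\cX_2$. Thus $\sigma(\cM(\cdot)) = \sigma(M(\cdot))$, and Theorem \ref{t3.1} applies.

$(iii)$ is proved in Examples \ref{e5.4} and \ref{e5.5}.
\end{proof}

\begin{example}[$s=2$] \label{e5.4}
In $\cH_1 = \cH_2 = \ell^2(\bbN)$ let $Ae_n = 2^n e_n$, and let $Se_n = e_{n+1}$. Then
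\[
A(2 + S + S^*)A^{-1} = 2 + 2S + \tfrac12 S^*
\]
is bounded. Hence $A(2+S+S^*)A$ is a nonnegative symmetric operator on $\dom(A^2)$. Let $R$ be its Friedrichs extension. By Theorem \ref{t5.3}\,$(i)$, $2i \in \rho\big(\ol{Q_{A,R}}\big)$. On the other hand,
\[
M(2i) A^{-2} = 5 + 4S + S^* + 4A^{-2}.
\]
This operator maps the unit vectors $k^{-1/2} \sum_{n=k+1}^{2k} (-1)^n e_n$ to a null sequence. So $M(2i)$ is not a bijection of $\cX_2$ onto $\cH_1$, and $2i \in \sigma(M(\cdot))$.
\end{example}

\begin{example}[$s>2$] \label{e5.5}
Choose an integer $N \geq 2$ with $(N-1)s \geq 2(N+1)$. Let $\cH_1 = \cH_2$ be the space of sequences with $\|u\|^2 = \sum_{n \geq 1} 2^{-Nn}|u_n|^2 < \infty$. For $p=0,1$ consider, on its maximal domain, the closed form
\[
\gt_p(u,u) = \sum_{n \equiv p \, (\mathrm{mod}\, 2)} 2^n |u_{n+1} - u_n|^2 + \sum_{n \geq 1} 2^{-n} |u_n|^2.
\]
The associated self-adjoint operator $T_p \geq I$ is an orthogonal sum of matrices acting on the blocks $\{n,n+1\}$, $n \equiv p \pmod 2$, together with the block $\{1\}$ if $p=0$. On the block $\{n,n+1\}$ its eigenvalues lie between $c\,2^{(N-1)n}$ and $C\,2^{(N+1)n}$. With $(Du)_n = 2^n u_n$ it follows that
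\begin{equation}
\dom\big(D^{(N+1)\alpha}\big) \subseteq \dom\big(T_p^\alpha\big) \subseteq \dom\big(D^{(N-1)\alpha}\big), \quad \alpha>0. \label{5.4}
\end{equation}
Put $A = T_0^{1/2}$ and $R = T_1$. By \eqref{5.4} and the choice of $N$,
\[
\dom(A^s) \subseteq \dom\big(D^{(N-1)s/2}\big) \subseteq \dom\big(D^{N+1}\big) \subseteq \dom(R).
\]

Let $\cV = \dom(\gt_0) \cap \dom(\gt_1)$. For $u \in \cV$ the sum $\sum_n 2^n |u_{n+1} - u_n|^2$ is finite. Hence $\ell(u) = \lim_{n \to \infty} u_n$ defines a bounded functional on $\cV$. It is nonzero, because the constant sequences belong to $\cV$. If $u \in \dom(R)$, then \eqref{5.4} gives $\sum_n 2^{(N-2)n}|u_n|^2 < \infty$, so $u_n \to 0$. Therefore
\[
\dom(A) \cap \dom(R) \subseteq \cV_0 := \ker(\ell) \subsetneq \cV.
\]
The restrictions of $\gt_1$ to $\cV$ and to $\cV_0$ both satisfy Hypothesis \ref{h4.4}. The associated dampings $R'$ and $R''$ both extend the damping $R$.

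These two dampings are different. Indeed, suppose $v \in \cV$ is orthogonal in $\cV$ to $\dom(R')$. Then $\langle v, Lf + r \rangle = 0$ for all $[f,r] \in R'$, and so $v=0$. Thus $\dom(R')$ is dense in $\cV$, whereas $\dom(R'') \subseteq \cV_0$. By Corollary \ref{c4.5}, $\ol{G_{A,R}}$ has two different extensions that generate contraction semigroups. Since no generator properly extends another, $\ol{G_{A,R}}$ is not a generator.
\end{example}

\begin{remark} \label{r5.6}
The results of \cite[Theorems 4.3 and 5.3]{GGHT12} concern $s=1$. If $A^*A \geq \varepsilon I$ and $R$ is in addition form bounded, Theorem \ref{t5.3}\,$(i)$ is contained in \cite[Sect.\ 2]{JTTV18}; see also \cite{En94}. The estimate in Lemma \ref{l5.2} for accretive $R$ is closely related to Kato's theorem \cite{Ka61} that $\dom(T^\alpha) = \dom(T^{*\alpha})$ for $m$-accretive $T$ and $\alpha<1/2$. Shkalikov \cite[Sect.\ 11.3]{Sh19} points out that the spectra of a pencil and of its linearization may differ for strong damping, and compares the spectra of the pencil in different spaces of the scale. The two sharp thresholds appear to be new.
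\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equipartition of Energy in the Presence of Damping} \label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we characterize asymptotic equipartition of energy for sectorial dampings.

\begin{hypothesis} \label{h6.1}
Hypothesis \ref{h4.4} holds, and $\cV$ is dense in $\cX_1$.
\end{hypothesis}

The density assumption is only a normalization. By \eqref{4.3}, $Q_{A,R}$ does not change if $A$ is replaced by the closure of $A|_{\cV}$. Under Hypothesis \ref{h6.1}, $R$ is a closed operator from $\cX_1$ to $\cX_{-1}$. By the Cauchy--Schwarz inequality,
\[
\ker(R) = \{f \in \cV \,|\, \Re \gr(f,f) = 0\}.
\]
The \emph{undamped subspace} $\cN$ is the closure in $\cH_1$ of
\begin{equation}
\cN_0 = \big\{ f \in \dom(A) \,\big|\, e^{i|A|t} f \in \ker(R) \text{ for all } t \in \bbR \big\}.
\end{equation}
It reduces $|A|$.

We write $Q = \hatt Q_{A,R}$ and $T(t) = e^{-iQt}$. For $\Psi \in \cH_1 \oplus \cK_A$ and $\Psi(t) = T(t)\Psi = (\psi_1(t),\psi_2(t))^\top$, the kinetic, potential, and total energies are
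\begin{equation}
K(t) = \|\psi_1(t)\|^2_{\cH_1}, \quad P(t) = \|\psi_2(t)\|^2_{\cH_2}, \quad E(t) = K(t) + P(t).
\end{equation}
By \eqref{2.10} these are $\|\dot u\|^2$, $\|Au\|^2$, and their sum, for the corresponding solution of \eqref{1.1}. Since $E$ is nonincreasing, it has a limit $E_\infty$. Finally, $\sigma_3 = I \oplus (-I)$.

\begin{lemma} \label{l6.2}
Assume Hypothesis \ref{h6.1}. Then for all $\Psi$ and all $t \geq 0$,
\begin{equation}
\big| K(t) - P(t) - (\sigma_3 \Psi, T(2t)\Psi)_{\cH} \big| \leq \kappa \, [E(0) - E(t)]^{1/2} [E(t) - E(2t)]^{1/2}. \label{6.3}
\end{equation}
In particular, $K(t) - P(t) = (\sigma_3 \Psi, T(2t)\Psi)_{\cH}$ if $\gr$ is symmetric.
\end{lemma}
\begin{proof}
By continuity we may assume $\Psi \in \dom(Q)$. By \eqref{2.7}, the function $d(\tau) = \Re \gr(\psi_1(\tau),\psi_1(\tau))$ equals $-E'(\tau)/2$. Put
\[
\phi(\tau) = (\sigma_3 \Psi(t-\tau), \Psi(t+\tau))_{\cH}, \quad 0 \leq \tau \leq t.
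\]
Then $\phi(0) = K(t) - P(t)$ and $\phi(t) = (\sigma_3\Psi, T(2t)\Psi)_{\cH}$. Write $\Psi(t \pm \tau) = \Psi_\pm = (f_\pm,g_\pm)^\top$. By \eqref{4.3},
\begin{align*}
(\sigma_3 \, iQ\Psi_-, \Psi_+)_{\cH} &= \ol{\gr(f_+,f_-)} - i(g_-,Af_+)_{\cH_2} + i(Af_-,g_+)_{\cH_2}, \\
(\sigma_3 \Psi_-, iQ\Psi_+)_{\cH} &= \gr(f_-,f_+) + i(Af_-,g_+)_{\cH_2} - i(g_-,Af_+)_{\cH_2}.
\end{align*}
The difference of the left-hand sides is $\phi'(\tau)$. Writing $\gr = \gr_1 + i\gr_2$ with Hermitian forms $\gr_1$ and $\gr_2$, we obtain $\phi'(\tau) = -2i\,\gr_2(f_-,f_+)$. Since $\pm \gr_2 \leq \kappa \gr_1$,
\[
|\phi'(\tau)| \leq 2\kappa \, d(t-\tau)^{1/2} d(t+\tau)^{1/2}.
\]
Integration over $[0,t]$ and the Cauchy--Schwarz inequality give \eqref{6.3}.
\end{proof}

We need the following theorem of Foguel \cite{Fo63}, in its version for semigroups \cite{Be78}. For a contraction semigroup $T(\cdot)$ in a Hilbert space, there is a largest closed subspace $\cU$ that every $T(t)$ maps isometrically onto itself. This subspace reduces $T(\cdot)$, and $T(t) \to 0$ weakly on $\cU^\perp$ as $t \to \infty$. Below, $A = V_A|A|$ is the polar decomposition of $A$, and $Q_0 = \hatt Q_{A,0}$.

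\begin{lemma} \label{l6.3}
Assume Hypothesis \ref{h6.1}. Then $\cU$ is the closure of $\cN_0 \oplus V_A \cN_0$, and $T(t) = e^{-iQ_0t}$ on $\cU$.
\end{lemma}
\begin{proof}
For $f_1,f_2 \in \cH_1$ the spectral theorem gives
\begin{equation}
e^{-iQ_0t} \begin{pmatrix} f_1 \\ V_A f_2 \end{pmatrix} = \begin{pmatrix} \cos(|A|t) f_1 - i\sin(|A|t) f_2 \\ V_A[\cos(|A|t) f_2 - i \sin(|A|t) f_1] \end{pmatrix}. \label{6.4}
\end{equation}
So $\cN_0 \oplus V_A\cN_0$ is invariant under this group. It lies in $\dom(Q_0) \cap \dom(Q)$, and $Q = Q_0$ on it, because $\cN_0 \subseteq \ker(R)$. Hence $T(t) = e^{-iQ_0t}$ on its closure, and that closure is contained in $\cU$.

Conversely, let $\Psi = (f_1,g)^\top \in \cU \cap \dom(Q)$. Its energy is constant, so $f_1 \in \ker(R)$ by \eqref{2.7}. Then $\Psi \in \dom(Q_0)$ and $Q\Psi = Q_0\Psi$. Thus the unitary group extending $T(\cdot)|_{\cU}$ is the restriction of $e^{-iQ_0t}$, and it preserves $\cU \cap \dom(Q)$. Put $f_2 = V_A^* g$, which lies in $\dom(A) \cap \ker(A)^\perp$. The first component of \eqref{6.4} then lies in $\ker(R)$ for all $t \in \bbR$. Taking even and odd parts in $t$,
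\[
\cos(|A|t) f_1 \in \ker(R), \quad \sin(|A|t) f_2 \in \ker(R), \quad t \in \bbR.
\]
Let $w \in \cX_1$ be orthogonal to $\ker(R)$ in $\cX_1$. With $E_{|A|}$ the spectral measure of $|A|$, consider the complex measures $\mu_j = (w, E_{|A|}(\cdot) f_j)_{\cX_1}$ on $[0,\infty)$. The cosine transform of $\mu_1$ and the sine transform of $\mu_2$ vanish, and $\mu_2(\{0\}) = 0$. Hence $\mu_1 = \mu_2 = 0$. Since $\ker(R)$ is closed in $\cX_1$, this gives $f_1,f_2 \in \cN_0$. As $g = V_A f_2$ and $\cU \cap \dom(Q)$ is dense in $\cU$, the proof is complete.
\end{proof}

\begin{theorem} \label{t6.4}
Assume Hypothesis \ref{h6.1}. Then the following are equivalent. \\
$(i)$ $\lim_{t \to \infty} K(t) = \lim_{t \to \infty} P(t) = E_\infty/2$ for all $\Psi \in \cH_1 \oplus \cK_A$. \\
$(ii)$ $\wlim_{t \to \infty} T(t) = 0$. \\
$(iii)$ $\wlim_{t \to \infty} e^{-i|A|t}\big|_{\cN} = 0$. \\
In particular, $(i)$ holds whenever $\ker(R) = \{0\}$, whatever the spectral type of $|A|$. Moreover,
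\begin{equation}
\lim_{t \to \infty} \frac1t \int_0^t K(\tau) \, d\tau = \lim_{t \to \infty} \frac1t \int_0^t P(\tau) \, d\tau = \frac{E_\infty}{2} \label{6.5}
\end{equation}
holds for all $\Psi$ if and only if $\ker(A) \cap \ker(R) = \{0\}$.
\end{theorem}
\begin{proof}
Since $E(t)$ converges, the right-hand side of \eqref{6.3} tends to $0$. So $(i)$ holds if and only if $(\Psi, \sigma_3 T(t)\Psi)_{\cH} \to 0$ for all $\Psi$. By polarization this is $(ii)$. By Foguel's theorem and Lemma \ref{l6.3}, $(ii)$ holds if and only if $e^{-iQ_0t} \to 0$ weakly on $\cU$. By \eqref{6.4}, this means that $\cos(|A|t)$ and $\sin(|A|t)$ both tend to $0$ weakly on $\cN$, which is $(iii)$.

By \eqref{6.3} and the mean ergodic theorem, the time averages of $K-P$ converge to $(\sigma_3\Psi, P_{\ker(Q)}\Psi)_{\cH}$, where $P_{\ker(Q)}$ is the orthogonal projection onto $\ker(Q)$. This limit vanishes for all $\Psi$ if and only if $\ker(Q) = \{0\}$. If $Q(f,g)^\top = 0$, then $Af=0$, and $f \in \ker(R)$ by \eqref{2.7}. Hence $g \in \ker(A^*) \cap \cK_A = \{0\}$. Thus $\ker(Q) = (\ker(A) \cap \ker(R)) \oplus \{0\}$.
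\end{proof}

Sectoriality cannot be weakened to $m$-accretivity.

\begin{example} \label{e6.5}
Let $A$ be multiplication by $\lambda$ in $L^2((1,2);d\lambda)$, and let $R = iI$. Then $Q$ is multiplication by $\left(\begin{smallmatrix} 1 & \lambda \\ \lambda & 0 \end{smallmatrix}\right)$, with eigenvalues $\mu_\pm(\lambda) = \big[1 \pm (1+4\lambda^2)^{1/2}\big]/2$. These have nonvanishing derivatives, so $Q$ is absolutely continuous and $(ii)$ holds. Assertion $(iii)$ holds since $\cN = \{0\}$. However, for $\Psi(\lambda) = (\mu_+(\lambda),\lambda)^\top$ one has
\[
K(t) - P(t) = \int_1^2 \big(\mu_+(\lambda)^2 - \lambda^2\big) \, d\lambda = \int_1^2 \mu_+(\lambda) \, d\lambda > 0, \quad t \geq 0.
\]
So both $(i)$ and \eqref{6.5} fail.
\end{example}

\begin{remark} \label{r6.6}
For $R=0$ one has $\cN = \cH_1$, and Theorem \ref{t6.4} becomes Goldstein's equipartition theorem \cite{Go69}, \cite{Go70}, in the form given in \cite[Sect.\ 6]{GGHT12}. For earlier work on the partition of energy in dissipative wave equations we refer to Goldstein and Rosencrans \cite{GR80}. We know of no previous characterization for dampings that do not commute with $|A|$.
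\end{remark}

\end{document}
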